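\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{subsection}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Fun}{{\mathbb{F}_1}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\wh}{\widehat}
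\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spn}{sp}

\title{The universal tropicalization of a scheme and its morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an arbitrary scheme $X$ over a valued ring, we compute the limit $\cU(X)$ of all scheme-theoretic tropicalizations of $X$. It is a locally semiringed space, described by semivaluations and the connected components of their supports. Over a valued field its $\T$-points form the Berkovich analytification. More generally, for a geometrically integral variety $Y$, every morphism $\cU(Y)\to\cU(X)$ is either a point of $X^{\an}$ or comes from a unique semilinear morphism $Y\to X$. We also show that $\cU(X)$ determines a finite type scheme $X$ up to semilinear isomorphism, provided that no connected component is finite of degree at most two. For every finite type $X$, the limit is already attained on finite-dimensional toric prevarieties. We compute the limit over toric varieties as well, and prove that neither limit is a $\T$-scheme when $\dim X>0$. This extends the results of J.~and N.~Giansiracusa and corrects their global universal property.
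\end{abstract}
\maketitle

\section{Introduction}

A scheme $X$ over a non-archimedean field has one \emph{analytification} $X^{\an}$ \cite{Berkovich} and many \emph{tropicalizations}, one for each embedding in a space that has a notion of monomial. Payne proved that, for quasi-projective $X$, the topological space $X^{\an}$ is the limit of the tropicalizations \cite{Payne}. This was extended to closed subschemes of toric varieties by Foster, Gross and Payne \cite{FGP}, and to divisorial schemes, using toric prevarieties, by K\"uronya, Souza and Ulirsch \cite{KSU}.

Tropicalizations also carry a scheme structure over the tropical semifield $\T$ \cite{GG1}, and J.~and N.~Giansiracusa studied the limit at this level in \cite{GG2}. For integral $X$ they identify $X^{\an}$ with the $\T$-points of a single tropicalization, taken in a very large scheme over the field with one element $\Fun$. When $X$ is affine and of finite type, they show that this tropical scheme is the limit of the tropicalizations in affine spaces. Their Theorem~B asserts that it maps to every other tropicalization, and their Remark~1.1.3 anticipates a limit theorem for quasi-projective varieties. Lorscheid's framework \cite{Lorscheid} recovers $X^{\an}$ without integrality. The recent scheme-theoretic limit theorems that we know of \cite{GKMV,KMS} are again affine, and \cite{KMS} leaves toric embeddings and non-affine schemes for later work.

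There is an obstruction to leaving the affine setting. As stated, \cite[Theorem~B]{GG2} fails for an embedding of $\A^1$ in $\mathbb{P}^1\times\A^1$ (Example~\ref{ex:line}). In this paper we find the object that does have the universal property, for every scheme. We then show that it remembers much more than the topological space $X^{\an}$.

\subsection{The universal tropicalization}

Fix a ring $R$, an idempotent semiring $S$ and a semivaluation $\nu:R\to S$. An \emph{$S$-space} is a topological space with a sheaf of $S$-algebras whose stalks are local. The $S$-schemes form a full subcategory of the $S$-spaces.

Semivaluations on the affine open subsets of an $R$-scheme $X$ are parametrized by an $S$-scheme $\Val(X)$, a variant of the one in \cite{GG2}. A point $\xi$ of $\Val(X)$ has a \emph{support}: the closed subset of $X$ cut out by the functions whose value at $\xi$ is not invertible. For a topological space $C$, let $\Pi(C)$ be the limit, over all partitions of $C$ into non-empty open subsets, of the set of parts. If $C$ is locally connected, this is its set of connected components.

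\begin{thmA}\label{thm:A}
Let $X$ be any $R$-scheme.
\begin{enumerate}
\item The tropicalizations of $X$ with respect to all $\Fun$-embeddings have a limit $\cU(X)$ in the category of $S$-spaces.
\item There is a canonical morphism $\rho:\cU(X)\to\Val(X)$ that is an isomorphism on stalks, and its fibre over $\xi$ is $\Pi(\supp\xi)$. If $X$ is locally noetherian and $T$ is a local $S$-algebra, a $T$-point of $\cU(X)$ is thus a $T$-valued semivaluation on $X$ together with a connected component of its support.
\item Over a valued field, $\cU(X)(\T)$ is canonically homeomorphic to $X^{\an}$, and the projections from $\cU(X)$ induce the usual tropicalization maps.
\end{enumerate}
\end{thmA}

We call $\cU(X)$ the \emph{universal tropicalization} of $X$.

\begin{remark}
A semivaluation with values in a semifield has irreducible support. So the difference between $\cU(X)$ and $\Val(X)$ cannot be seen with valuations of any rank. For general semirings the support can be empty or disconnected (Example~\ref{ex:plane}).
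\end{remark}

\subsection{Morphisms between universal tropicalizations}

Let $k$ be a valued field. Since $\cU(\Spec k)=\Spec\T$, the identification of $X^{\an}$ with a tropicalization computes the morphisms $\cU(\Spec k)\to\cU(X)$. Our second theorem replaces $\Spec k$ by a variety.

Isometries of $k$ act trivially on $\T$, so they must appear in the answer. Call a morphism $g:Y\to X$ between the schemes underlying two $k$-schemes \emph{semilinear} if, locally on $Y$, there is an isometric field endomorphism $\sigma$ of $k$ with $g^*\lambda=\sigma(\lambda)$ for all $\lambda\in k$. A \emph{semilinear isomorphism} is one that has a semilinear inverse. Call $g$ \emph{constant} if it factors through the structure map $Y\to\Spec k$.

\begin{thmA}\label{thm:B}
Let $k$ be a valued field.
\begin{enumerate}
\item For any $k$-scheme $X$ and any geometrically integral $k$-scheme $Y$ of finite type,
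\[
\Hom_\T\bigl(\cU(Y),\cU(X)\bigr)=X^{\an}\ \sqcup\ \{\text{non-constant semilinear morphisms }Y\to X\}.
\]
\item Let $X$ and $Y$ be locally noetherian $k$-schemes whose local rings have dimension at least $3$ as $k$-vector spaces. Then every isomorphism of $\T$-spaces $\cU(Y)\cong\cU(X)$ is induced by a unique semilinear isomorphism $Y\cong X$.
\end{enumerate}
\end{thmA}

For schemes of finite type, the hypothesis in (2) excludes only connected components that are finite of degree at most two. Reducible, non-reduced and non-separated schemes are allowed. Thus, when $k$ is complete, $\cU(X)$ determines $X^{\an}$ as an analytic space, structure sheaf included, up to twisting its connected components by isometric automorphisms of $k$.

\begin{remark}
The bound $3$ is sharp, and the analogue of (1) is false for the affine tropical schemes of \cite{GG2} (Example~\ref{ex:sharp}). The closest earlier result is a theorem of Connes and Consani \cite[Theorem~3.13]{CC}, which lifts homomorphisms between hyperrings of the form $A/k^\times$ to ring homomorphisms by the fundamental theorem of projective geometry. We use the same idea, after showing that a non-degenerate semivaluation on a \emph{local} ring must send elements to lines.
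\end{remark}

\subsection{Finite-dimensional embeddings}

The next theorem is the global form of \cite[Theorem~C]{GG2}. Write $\Val(X)^\circ$ for the image of $\rho$, with the topology and sheaf induced from $\Val(X)$. It consists of the points with non-empty support.

\begin{thmA}\label{thm:C}
Let $X$ be any scheme of finite type over a noetherian ring $R$.
\begin{enumerate}
\item The limit in $S$-spaces of the tropicalizations of $X$ with respect to closed embeddings in toric prevarieties is $\cU(X)$.
\item Suppose that $R$ is a field and that $X$ is a closed subscheme of a toric variety, for instance that $X$ is quasi-projective. Then the limit over closed embeddings in toric varieties is $\Val(X)^\circ$.
\end{enumerate}
\end{thmA}

One would prefer these limits to be schemes. They are not, so the passage to $S$-spaces is necessary.

\begin{thmA}\label{thm:D}
Let $X$ be a non-empty scheme of finite type over a valued field. Each of the diagrams in Theorems~\ref{thm:A} and~\ref{thm:C} has a limit in the category of $\T$-schemes if and only if $\dim X=0$.
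\end{thmA}

\subsection*{Conventions}
Rings, semirings and monoids are commutative and unital. We write $\T=(\mathbb{R}_{\ge0},\max,\cdot)$. A \emph{valued field} is a field $k$ with a non-archimedean absolute value $\nu=|\cdot|:k\to\T$, which may be trivial or incomplete. In an idempotent semiring, $s\le t$ means $s+t=t$. As in \cite{GG1}, the spectrum of a semiring consists of all its prime ideals; see \cite{GKMX} for a comparison with the theory based on subtractive ideals. A semiring is \emph{local} if its non-units form an ideal, and morphisms of $S$-spaces are local on stalks.

A \emph{semivaluation} is a multiplicative map $w$ from a ring to an idempotent semiring with $w(0)=0$, $w(\pm1)=1$ and $w(a+b)\le w(a)+w(b)$. Semivaluations from $R$-algebras to $S$-algebras are always assumed compatible with $\nu$.

\section{A cofinal family of embeddings}

We replace the single embedding of \cite{GG2} by a directed family of embeddings.

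\subsection{A review of tropicalization}\label{sec:review}

An $\Fun$-algebra is a monoid with zero, and an $\Fun$-scheme is a monoidal space that is locally the spectrum of one. A non-empty affine $\Fun$-scheme has a unique closed point, to which all its points specialize. We write $M(A)$ for the multiplicative monoid of a ring $A$.

A \emph{framing} of an $R$-scheme $X$ is a morphism $X\to Z\times_\Fun\Spec R$, where $Z$ is an $\Fun$-scheme. Equivalently, it is a morphism of locally monoidal spaces $\varphi:(X,M(\cO_X))\to Z$. It is an \emph{($\Fun$-)embedding} if the first morphism is a closed immersion. A morphism of framings $\varphi'\to\varphi$ is a morphism $Z'\to Z$ under $X$, and if one exists we say that $\varphi'$ \emph{dominates} $\varphi$. Sections of $\cO_Z$ are called \emph{monomials}.

A finite sum in a semiring \emph{tropically vanishes} if omitting any one term leaves its value unchanged. Let $\varphi$ be an embedding and let $\Spec B\subset Z$ be an affine open with preimage $\Spec A$. Write $[b]$ for the element of $B\otimes_\Fun S$ given by $b\in B$. Form the quotient of $B\otimes_\Fun S$ by the relations
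\begin{equation}\label{eq:bend}
\sum_i\nu(\lambda_i)[b_i]\ \text{ tropically vanishes whenever }\ \sum_i\lambda_i\,\varphi^*b_i=0\ \text{ in }A,
\end{equation}
where $\lambda_i\in R$. We allow repetitions among the $b_i$. By subadditivity of $\nu$ this does not enlarge the congruence, so for integral $B$ we obtain the quotient defined in \cite{GG1}. The extension to general $B$ is as in \cite{Lorscheid}.

The set of relations \eqref{eq:bend} is stable under multiplication by monomials. Hence the quotient may equally be formed in $S$-modules, and it commutes with inverting a monomial. The spectra of the quotients therefore glue to an $S$-scheme $\Trop_\varphi(X)$. It is functorial in $\varphi$ and has a continuous map to $Z$.

For the identity map $M(A)\to A$, denote the quotient by $S_A$. The relations $\lambda\cdot a-(\lambda a)=0$ and $a+b-(a+b)=0$ show that $a\mapsto[a]$ is a semivaluation. Conversely, every semivaluation satisfies \eqref{eq:bend}. Thus
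\[
\Hom_S(S_A,T)=\{\text{semivaluations }A\to T\},
\]
as in \cite[Corollary~3.5.4]{GG2} and \cite{Macpherson}. The functor $A\mapsto S_A$ commutes with localizations and filtered colimits. For $x\in X$, the map $\cO_{Z,\varphi(x)}\to\cO_{X,x}$ induces a morphism
\[
e_x^\varphi:\Spec S_{\cO_{X,x}}\to\Trop_\varphi(X),
\]
and these are compatible with morphisms of embeddings.

\subsection{The obstruction to a single universal embedding}

Over a valued field we have $S=\T$, and we write $\T_A$ for $S_A$.

\begin{lemma}\label{lem:TB}
Let $B$ be a non-zero algebra over a valued field $k$.
\begin{enumerate}
\item There is a homomorphism $\spn$ from $\T_B$ to the semiring of finite-dimensional $k$-subspaces of $B$, with $\spn(\sum c_i[b_i])=\sum kb_i$ when all $c_i>0$.
\item Each linear form $\ell:B\to k$ induces a $\T$-linear map $|\ell|:\T_B\to\T$ with $[b]\mapsto|\ell(b)|$. In particular $\T\to\T_B$ is injective.
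\item If $\spn(s)=0$ then $s=0$. If $\spn(s)=kb\ne0$ then $s=c[b]$ for a unique $c>0$. If $s\le1$ then $s\in\T$.
\item The units of $\T_B$ are the elements $c[u]$ with $c>0$ and $u\in B^\times$, and $\T_B$ is local.
\end{enumerate}
\end{lemma}

\begin{proof}
The subspaces form a $\T$-algebra in which each $c>0$ acts as the identity, and $b\mapsto kb$ is a semivaluation. This gives (1). The map in (2) respects \eqref{eq:bend}, and these relations present $\T_B$ as a module. Part (3) follows from (1), (2) and the identity $[\lambda b]=|\lambda|[b]$.

If $ss'=1$, choose $u\in\spn(s)$ and $u'\in\spn(s')$ with $uu'=1$. Then $\spn(s)u'\subset k$, so $\spn(s)=ku$. This describes the units. Finally, if $s+t=1$, then $s,t\in\T$ by (3), so one of them is $1$. Hence a sum of non-units is a non-unit.
\end{proof}

\begin{example}\label{ex:line}
For $X=\Spec A$, the tropical scheme of \cite{GG2} is $\Spec\T_A$. Since $\T_A$ is local, the image of any morphism $\Spec\T_A\to\Trop_\varphi(X)$ lies over a single affine open of $Z$. Now take
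\[
\varphi:\A^1\hookrightarrow\mathbb{P}^1\times\A^1,\qquad t\mapsto([t:1-t],\,t).
\]
No invariant affine open contains both $\varphi(0)$ and $\varphi(1)$. So no morphism $\Spec\T_{k[t]}\to\Trop_\varphi(\A^1)$ induces the tropicalization map on $\T$-points. For the same reason, $\Spec M(k[t])$ does not dominate $\varphi$. Thus Theorem~B and Proposition~2.4.1 of \cite{GG2} fail for non-affine ambient spaces.
\end{example}

\subsection{Atlases}\label{sec:atlas}

We use two standard facts about affine opens $U,U',U''$ of $X$. The \emph{common principal opens} of $U$ and $U'$, meaning the subsets that are principal in both, form a basis of $U\cap U'$. If $W$ is a common principal open of $U,U'$ and $W'$ is one of $U',U''$, then $W\cap W'$ is one of $U,U''$.

Put $\wh U=\Spec M(\cO(U))$. As $W$ runs over the principal opens of $U$, the $\wh W$ form a basis of open sets of $\wh U$, and $\wh W\cap\wh{W'}=\wh{W\cap W'}$. The preimage of $\wh W$ under the tautological embedding $U\to\wh U$ is $W$.

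\begin{definition}
An \emph{atlas} $\fa$ on $X$ consists of an affine open cover $(U_i)_{i\in I}$ and sets $\cW_{ij}=\cW_{ji}$ of common principal opens of $U_i$ and $U_j$, such that
\begin{enumerate}
\item $\cW_{ij}$ covers $U_i\cap U_j$, and $U_i\in\cW_{ii}$;
\item $W\cap W'\in\cW_{il}$ for all $W\in\cW_{ij}$ and $W'\in\cW_{jl}$.
\end{enumerate}
It is \emph{finite} if $I$ and all the $\cW_{ij}$ are finite. It is \emph{pointed} if $I=X$ and $x\in U_x$ for all $x$.
\end{definition}

Glue $\wh U_i$ to $\wh U_j$ along the union of the $\wh W$ with $W\in\cW_{ij}$. Axiom (2) gives the cocycle condition. We obtain an $\Fun$-scheme $\wh X_\fa$ and a framing $\iota_\fa:X\to\wh X_\fa$. By axiom (1) we have $\iota_\fa^{-1}(\wh U_i)=U_i$, so $\iota_\fa$ is an embedding. Its tropicalization $V_\fa$ is glued in the same way from the charts $\Spec S_{\cO(U_i)}$.

Indexing covers by points, as in Godement's treatment of \v{C}ech cohomology, makes refinement maps canonical. For pointed atlases, say that $\fb$ \emph{refines} $\fa$ if each $U^\fb_x$ is a principal open of $U^\fa_x$ and each member of $\cW^\fb_{xy}$ lies in a member of $\cW^\fa_{xy}$. The inclusions of charts then give local isomorphisms $\wh X_\fb\to\wh X_\fa$ and $V_\fb\to V_\fa$.

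Any two pointed atlases $\fa,\fa'$ have a common refinement. Take for $U_x$ a common principal neighbourhood of $x$. Take for $\cW_{xy}$ all common principal opens of $U_x,U_y$ that lie both in a member of $\cW^\fa_{xy}$ and in a member of $\cW^{\fa'}_{xy}$.

\begin{proposition}\label{prop:cofinal}
Let $\varphi:X\to Z$ be a framing.
\begin{enumerate}
\item It is dominated by $\iota_\fa$ for some pointed atlas $\fa$. If $X$ is noetherian, it is also dominated by $\iota_\fb$ for some finite atlas $\fb$.
\item For $\fa$ pointed, any two morphisms $\iota_\fa\to\varphi$ become equal on a refinement of $\fa$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $U\subset X$ be an affine open and $p\in U$. Two morphisms $\wh U\to Z$ under $U$ agree on $\wh W$ for every small enough principal neighbourhood $W$ of $p$. Indeed, both send $\wh W$ into a fixed affine neighbourhood $\Spec B$ of $\varphi(p)$, and there both are given by $\varphi^*:B\to\cO(W)$. Shrinking each $U_x$ in this way proves (2).

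For (1), choose an affine neighbourhood $U_x$ of $x$ that maps into an affine open of $Z$. This gives $\alpha_x:\wh U_x\to Z$. Let $\cW_{xy}$ consist of the common principal opens $W$ such that $\alpha_x=\alpha_y$ on $\wh W$. These cover $U_x\cap U_y$ by the first paragraph, and the other axioms are clear. The $\alpha_x$ then glue. If $X$ is noetherian, keep finitely many charts and finitely many $W$ satisfying axiom (1), and close up under axiom (2).
\end{proof}

\section{Tropicalizing the family}

\subsection{Semivaluations and their supports}

The \emph{maximal atlas} consists of all affine opens and all their common principal opens. Denote its embedding by $\iota:X\to\wh X$ and its tropicalization by $\Val(X)$. The map $\iota$ is a homeomorphism onto its image, because it is injective and $\iota^{-1}(\wh U)=U$. This differs from the construction in \cite[\S2.4]{GG2} in that only principal inclusions are used for gluing.

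For $T$ local, a $T$-point of $\Val(X)$ is represented by an affine open $U$ and a semivaluation $\cO(U)\to T$. Two representatives give the same point exactly when they extend to the same semivaluation on a common principal open. We call such a point a \emph{$T$-valued semivaluation on $X$}.

For every atlas there are local isomorphisms $\wh X_\fa\to\wh X$ and $V_\fa\to\Val(X)$, given by the identity on each chart. They are compatible with refinement.

\begin{definition}
Let $\xi\in\Val(X)$ lie over $z\in\wh X$. Its \emph{support} is the closed set $\supp\xi=\iota^{-1}(\overline{\{z\}})$. The support of a $T$-point, for $T$ local, is that of the image of the closed point.
\end{definition}

Let $U$ be an affine open. If $z\notin\wh U$, then $\supp\xi$ misses $U$. If $z\in\wh U$, then $U\cap\supp\xi$ is the common zero set of those $f\in\cO(U)$ for which $[f]$ is not invertible at $\xi$. Hence, for $x\in U$,
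\begin{equation}\label{eq:supp}
\begin{aligned}
x\in\supp\xi&\iff z\in\wh W\text{ for all principal neighbourhoods }W\subset U\text{ of }x\\
&\iff\xi\in\Spec S_{\cO_{X,x}}\subset\Val(X).
\end{aligned}
\end{equation}

\begin{example}\label{ex:plane}
Let $A=k[s,t]$, with $k$ a valued field. The closed point of $\Spec\T_A$ has empty support, since neither $[t]$ nor $[1-t]$ is invertible. Let $B$ be the semilocalization of $A$ at the primes $(t)$ and $(t-s^2+s)$. By Lemma~\ref{lem:TB}, the support of $A\to\T_B$ is the intersection of these two curves, which consists of two points. By Theorem~\ref{thm:A}, the morphism $\cU(\A^2)\to\Spec\T_A$ is therefore neither surjective nor injective. So even for the plane, the limits over affine spaces, toric varieties and toric prevarieties differ.
\end{example}

\subsection{The limit of all tropicalizations}

\begin{proof}[Proof of Theorem~\ref{thm:A}(1) and (2)]
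Let $\cU(X)$ be the limit of the topological spaces $V_\fa$ over the directed set of pointed atlases. Let $\rho$ be its map to $\Val(X)$, and give it the sheaf $\rho^{-1}\cO_{\Val(X)}$. The sheaf of each $V_\fa$ is also pulled back from $\Val(X)$, so $\cU(X)$ is the limit of the $V_\fa$ in $S$-spaces. By Proposition~\ref{prop:cofinal}, a cone over the $V_\fa$ extends uniquely to a cone over all tropicalizations. This proves (1), and $\rho$ is an isomorphism on stalks by construction.

Fix $\xi$ lying over $z\in\wh X$, and put $C=\supp\xi$. The fibre of $V_\fa$ over $\xi$ is
\[
F_\fa=\{x\in X: z\in\wh U_x\}/\!\sim,\qquad x\sim y\iff z\in\wh W\text{ for some }W\in\cW_{xy}.
\]
By \eqref{eq:supp} there is a map $C\to F_\fa$ sending $x$ to its class, and it is compatible with refinement. It is locally constant: a point $y\in C\cap U_x$ lies in some $W\in\cW_{xy}$, and then $z\in\wh W$. Call $\fa$ \emph{adapted} if $z\in\wh U_x$ only for $x\in C$. In that case $F_\fa$ is a partition of $C$ into open sets.

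Given a pointed atlas $\fa$ and an open partition $\mathcal P$ of $C$, we construct an adapted refinement $\fb$ with $F_\fb$ finer than $\mathcal P$. For $x\notin C$, use \eqref{eq:supp} to shrink $U_x$ until $z\notin\wh U_x$. For $x\in C$, shrink $U_x$ until it meets only one part of $\mathcal P$. Let $\cW^\fb_{xy}$ consist of the common principal opens $W$ of the new charts that lie in a member of $\cW^\fa_{xy}$ and satisfy the condition
\[
z\in\wh W\ \Longrightarrow\ x\text{ and }y\text{ lie in the same part of }\mathcal P.
\]
Only the covering axiom needs comment. Let $p\in U_x\cap U_y$. If $p\notin C$, every small enough $W\ni p$ has $z\notin\wh W$. If $p\in C$, then $z\in\wh U_x\cap\wh U_y$, so $x,y\in C$, and both lie in the part containing $p$. Thus $\fb$ is an atlas with the required properties.

It follows that $\rho^{-1}(\xi)=\lim F_\fa=\Pi(C)$. For $T$ local, the lifts to $V_\fa$ of a $T$-point of $\Val(X)$ correspond to the lifts of the image of its closed point. This gives the description of $T$-points.
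\end{proof}

The $e_x^\varphi$ assemble to morphisms $e_x:\Spec S_{\cO_{X,x}}\to\cU(X)$ that are isomorphisms on stalks. In the description above, $e_x(\xi)$ is the class of $x$ in $\Pi(\supp\xi)$. So \emph{the $e_x$ are jointly surjective when $X$ is locally noetherian}.

\begin{remark}
If $X$ is integral, every $\wh X_\fa$ is locally integral. The limit is then unchanged if one allows only the ambient spaces considered in \cite{GG2}.
\end{remark}

\subsection{The Berkovich topology}

For a $\T$-space $L$, give $L(\T)$ the topology generated by the sets $\{p\in O(\T):s(p)\ne t(p)\}$, where $O\subset L$ is open and $s,t\in\cO(O)$. This is the local form of the strong Zariski topology of \cite[\S3.7]{GG2}. In $\T$, the condition $s>c$ means $s+c\ne c$, and $s<c$ means $s+c\ne s$. So it is also the coarsest topology in which each $O(\T)$ is open and each section is a continuous real-valued function.

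\begin{proof}[Proof of Theorem~\ref{thm:A}(3)]
The $\T$-points of the chart $\Spec\T_{\cO(U_i)}$ of $V_\fa$ form the set $U_i^{\an}$. Sections on this chart are locally quotients of functions $\max_j c_j|f_j|$, so the topology is Berkovich's. The sets $W^{\an}$ with $W\in\cW_{ij}$ cover $(U_i\cap U_j)^{\an}$. Hence $V_\fa(\T)=X^{\an}$ as topological spaces, compatibly with refinement. Open sets and sections on $\cU(X)$ come locally from the $V_\fa$, so $\cU(X)(\T)=X^{\an}$ as well. The projection to $\Trop_\varphi(X)$ sends a seminorm $w$ to $b\mapsto w(\varphi^*b)$, which is the tropicalization map.
\end{proof}

\section{Morphisms of universal tropicalizations}

In this section the base is a valued field $k$.

\subsection{Semivaluations on a local ring}

The first lemma is a form of the fundamental theorem of projective geometry for morphisms; compare \cite{Faure}. We include a proof of the version we need.

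\begin{lemma}\label{lem:ftpg}
Let $A$ be an abelian group and $B$ a $k$-vector space. Suppose that each $a\in A$ is assigned a subspace $L(a)\subset B$ of dimension at most one, with
\[
L(0)=0,\qquad L(-a)=L(a),\qquad L(a+b)\subset L(a)+L(b).
\]
If the $L(a)$ span a space of dimension at least $3$, then there is an additive map $f:A\to B$ with $L(a)=kf(a)$. It is unique up to a scalar.
\end{lemma}

\begin{proof}
The elements with $L(a)=0$ form a subgroup, and $L$ is constant on its cosets. So we may assume that this subgroup is zero. Call non-zero elements $a,b$ \emph{independent} if $L(a)\ne L(b)$. Each of $L(a\pm b)$ is then a line in the plane $L(a)+L(b)$, different from $L(a)$ and $L(b)$. Define an isomorphism $\tau_{ab}:L(a)\to L(b)$ by $u-\tau_{ab}u\in L(a-b)$. Its inverse is $\tau_{ba}$.

We claim that $\tau_{bc}\tau_{ab}=\tau_{ac}$ for pairwise independent $a,b,c$. If the three lines are not coplanar, then for $u\in L(a)$ we have
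\[
u-\tau_{bc}\tau_{ab}u\in\bigl(L(a-b)+L(b-c)\bigr)\cap\bigl(L(a)+L(c)\bigr)=L(a-c).
\]
If they are coplanar, choose $L(d)$ outside their plane and factor all three maps through $L(d)$.

Fix $a_0\ne0$ and a non-zero $u_0\in L(a_0)$. Put $f(0)=0$, and put $f(b)=\tau_{a_0b}u_0$ for $b$ independent of $a_0$. If $L(a)=L(a_0)$, put $f(a)=\tau_{ba}f(b)$ for any such $b$. By the claim, two independent choices of $b$ give the same value, and two dependent choices can be compared with a third. We now have $f(b)=\tau_{ab}f(a)$ for all independent pairs. Any solution $f$ must satisfy this identity, which proves uniqueness.

For independent $a,b$, we have $f(a+b)-f(a)\in L(b)$ and $f(a+b)-f(b)\in L(a)$. Hence $f(a+b)=f(a)+f(b)$. For dependent non-zero $a,b$, choose $d$ independent of them. Then
\[
f(a+b)+f(d)=f(a+b+d)=f(a)+f(b+d)=f(a)+f(b)+f(d).\qedhere
\]
\end{proof}

For a semivaluation $w:A\to\T_B$, let $B_w=\sum_{a\in A}\spn(w(a))$. This is a $k$-subalgebra of $B$.

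\begin{proposition}\label{prop:rigid}
Let $A$ be a local $k$-algebra, $B$ a $k$-algebra and $w:A\to\T_B$ a semivaluation with $\dim_kB_w\ge3$. There is a unique ring homomorphism $f:A\to B$ with $w(a)=[f(a)]$. It restricts to an isometric endomorphism of $k$.
\end{proposition}

\begin{proof}
Put $L(a)=\spn(w(a))$. If $u$ is a unit, then $L(u)$ is a line spanned by a unit of $B$, by Lemma~\ref{lem:TB}. If $a$ is not a unit, then $1+a$ is one, and $L(a)\subset k+L(1+a)$. So $\dim L(a)\le2$ for all $a$, and $1\in L(a)$ whenever equality holds.

Suppose that $\dim L(a)=2$. For every unit $u$, the space $L(au^{-1})=L(a)L(u^{-1})$ also has dimension two. It therefore contains $1$, which means that $L(u)\subset L(a)$. Every element of $A$ is a unit or a difference of two units, so $B_w\subset L(a)$. This contradicts $\dim B_w\ge3$.

Lemma~\ref{lem:ftpg} now gives a unique additive $f$ with $L(a)=kf(a)$ and $f(1)=1$. For a unit $u$, the map $a\mapsto f(u)^{-1}f(ua)$ has the same properties, so $f(ua)=f(u)f(a)$. Since the units generate $A$ additively, $f$ is a ring homomorphism. It preserves $k$ because $L(\lambda)\subset k$ for $\lambda\in k$.

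When $f(a)\ne0$, write $w(a)=\chi(a)[f(a)]$ with $\chi(a)>0$. Suppose that $f(a)$ and $f(b)$ are linearly independent, and choose a linear form $\ell$ taking the values $1$ and $0$ on them. Applying $|\ell|$ to
\[
w(a)+w(b)=w(a+b)+w(b)
\]
gives $\chi(a)=\chi(a+b)$. By symmetry, $\chi(a)=\chi(b)$. Two elements with proportional images can be compared with a third, so $\chi$ is identically $\chi(1)=1$. Finally, $|\lambda|=w(\lambda)=[f(\lambda)]=|f(\lambda)|$ for $\lambda\in k$.
\end{proof}

\subsection{From local rings to schemes}

A semilinear morphism $g:Y\to X$ induces a morphism $\cU(g):\cU(Y)\to\cU(X)$, as follows. For an embedding $\varphi:X\to Z$, the composite $\varphi g$ is a framing of $Y$. It therefore factors through some $\wh Y_\fa$, and we may assume that $\sigma$ is constant on each chart. Since $\sigma$ is isometric, the assignment $[b]\mapsto[g^*\varphi^*b]$ respects \eqref{eq:bend}. We obtain a morphism $\cU(Y)\to\Trop_\varphi(X)$, which is independent of the choices by Proposition~\ref{prop:cofinal}(2). These morphisms form a cone, and the resulting $\cU(g)$ is functorial in $g$.

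Conversely, let $h:\cU(Y)\to\cU(X)$ be any morphism of $\T$-spaces. For $y\in Y$, let $\hat y$ be the image under $e_y$ of the closed point. The stalk of $\cU(Y)$ at $\hat y$ is $\T_{\cO_{Y,y}}$. Let $B_y\subset\cO_{Y,y}$ be the sum of the spaces $\spn(s)$, where $s$ runs over the image of the stalk map of $h$ at $\hat y$. Say that $h$ is \emph{non-degenerate at $y$} if $\dim_kB_y\ge3$.

By Theorem~\ref{thm:A}, the support of $\rho h(\hat y)$ is non-empty. For any $x$ in it, \eqref{eq:supp} shows that $\rho he_y$ is given by a unique semivaluation
\[
w:\cO_{X,x}\to\T_{\cO_{Y,y}}.
\]
We say that $w$ \emph{represents $h$ at $y$}. The stalk at $h(\hat y)$ is a localization of $\T_{\cO_{X,x}}$. By Lemma~\ref{lem:TB}(4), the algebra $B_y$ is therefore obtained from $B_w$ by inverting some elements that are units of $\cO_{Y,y}$. This changes nothing if $B_w$ is finite-dimensional. Hence $h$ is non-degenerate at $y$ if and only if $\dim_kB_w\ge3$.

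\begin{theorem}\label{thm:nondeg}
Let $X$ be any $k$-scheme and $Y$ a locally noetherian $k$-scheme. If $h:\cU(Y)\to\cU(X)$ is non-degenerate at every point of $Y$, then $h=\cU(g)$ for a unique semilinear morphism $g:Y\to X$.
\end{theorem}

\begin{proof}
Let $w$ represent $h$ at $y$. By Proposition~\ref{prop:rigid}, it comes from a ring homomorphism $\cO_{X,x}\to\cO_{Y,y}$. This factors through a local homomorphism
\[
f_y:\cO_{X,g(y)}\to\cO_{Y,y}
\]
for a generization $g(y)$ of $x$. By Lemma~\ref{lem:TB}(4), the point $h(\hat y)$ lies over $\iota(g(y))\in\wh X$. So $g(y)$ is determined by $h$, and then so is $f_y$, by Proposition~\ref{prop:rigid}. This proves uniqueness. The support of $\rho h(\hat y)$ is the closure of $g(y)$, which is connected. By Theorem~\ref{thm:A}, the point $\rho he_y$ has only one lift, so
\begin{equation}\label{eq:local}
h\circ e_y=e_{g(y)}\circ\Spec\bigl([a]\mapsto[f_y(a)]\bigr).
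\end{equation}

The map $y\mapsto\hat y$ is continuous. Indeed, $\hat y$ lies over the chart of an atlas given by $U_i$ exactly when $y\in U_i$. Moreover, an element of $\T_{\cO(U_i)}$ that is invertible in $\T_{\cO_{Y,y}}$ is invertible in $\T_{\cO(W)}$ for some principal neighbourhood $W$ of $y$. It follows that $\iota g$ is continuous, and hence so is $g$.

Let $y'$ be a generization of $y$. The two homomorphisms $\cO_{X,g(y)}\to\cO_{Y,y'}$ obtained from $f_y$ and $f_{y'}$ both induce the semivaluation on $\cO_{X,g(y)}$ that represents $h$ at $y'$. By Proposition~\ref{prop:rigid} they are equal. So the $f_y$ are compatible with generization.

Now let $a$ be a section of $\cO_X$ near $g(y)$, and let $b$ be a section of $\cO_Y$ with germ $f_y(a)$. Choose an affine neighbourhood $N$ of $y$ such that $b$ is defined on $N$, $a$ is defined on $g(N)$, and every associated point of $N$ is a generization of $y$. For $y'\in N$, the elements $f_{y'}(a)$ and $b$ of $\cO_{Y,y'}$ agree in the localization at every associated prime. They are therefore equal. Thus $g$ and the $f_y$ define a morphism of schemes.

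The isometry $f_y|_k$ is unchanged by generization, so it is locally constant and $g$ is semilinear. The $e_y$ are jointly surjective and are isomorphisms on stalks, so \eqref{eq:local} gives $h=\cU(g)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
(1) Let $\eta$ be the generic point of $Y$. If $w$ represents $h$ at $y$, then its composite with $\T_{\cO_{Y,y}}\to\T_{k(Y)}$ represents $h$ at $\eta$ and has the same algebra $B_w\subset k(Y)$. So $h$ is non-degenerate either everywhere or nowhere. In the first case Theorem~\ref{thm:nondeg} applies, and the resulting $g$ is non-constant.

In the second case $B_w=k$, because $k$ is algebraically closed in $k(Y)$. Then $w$ takes values in $\T$. Since a $\T$-point has connected support, $he_y$ factors through a point $p_y\in\cU(X)(\T)=X^{\an}$. The points $p_y$ and $p_\eta$ agree over $\T_{k(Y)}$. An extension of the absolute value to $k(Y)$ gives a retraction $\T_{k(Y)}\to\T$, so $p_y=p_\eta$. Hence $h$ is the composite $\cU(Y)\to\Spec\T\to\cU(X)$ for a unique point of $X^{\an}$.

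It remains to check that a non-constant $g$ falls under the first case. If $\cU(g)$ is degenerate, then $g^*$ maps each $\cO_{X,g(y)}$ into $k$. As $g^*$ is local, it kills the maximal ideal, so $g(y)=g(\eta)$. Thus $g$ factors through $\Spec k$.

(2) For an isomorphism $h$ we have $B_y=\cO_{Y,y}$. Theorem~\ref{thm:nondeg} therefore gives $h=\cU(g)$ and $h^{-1}=\cU(g')$. Its uniqueness statement, applied to the identity morphisms, shows that $g$ and $g'$ are inverse.
\end{proof}

\begin{example}\label{ex:sharp}
Give $k=\mathbb{C}$ the trivial absolute value.

(a) Let $B=k[\epsilon]/(\epsilon^2)$ and let $\theta$ be an additive bijection of $k$. The assignment $[1+c\epsilon]\mapsto[1+\theta(c)\epsilon]$, $[\epsilon]\mapsto[\epsilon]$ permutes the lines of $B$ and is multiplicative. It is subadditive because $[b'']\le[b]+[b']$ for every $b''$ and every basis $b,b'$. So it defines an automorphism of $\cU(\Spec B)=\Spec\T_B$. This comes from a semilinear map only when $\theta$ is a scalar multiple of a field automorphism. Hence the bound $3$ cannot be lowered; compare \cite[Remark~3.15]{CC}. We do not classify degenerate morphisms for general $Y$.

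(b) The semivaluation $f\mapsto(1+[t])^{\deg f}$, for $f\neq0$, defines an endomorphism of $\Spec\T_{k[t]}$. It is neither constant nor induced by a ring homomorphism. So Proposition~\ref{prop:rigid} needs $A$ to be local, and Theorem~\ref{thm:B}(1) fails with $\Spec\T_A$ in place of $\cU(\Spec A)$.
\end{example}

\section{Limits of toric tropicalizations}

In this section $X$ is of finite type over a noetherian ring $R$. A \emph{toric prevariety} is an $\Fun$-scheme glued from finitely many normal affine toric varieties with a common dense torus, along invariant open subsets. It is a toric variety if it is separated. In categories of toric embeddings we use toric morphisms.

\subsection{A criterion}

The following criterion is modelled on the topological one in \cite[Theorem~1.1]{FGP}. Let $\cD$ be a category of embeddings of $X$ in toric prevarieties with the following properties.
\begin{itemize}
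\item[(D1)] Any two objects are dominated in $\cD$ by a third.
\item[(D2)] If $\varphi:X\to Z$ is in $\cD$, then $\cD$ contains the inclusion of any open subscheme of $Z$ containing $\varphi(X)$.
\item[(D3)] There is a basis $\cB$ of affine opens of $X$ with the following property. Given $U_1,\dots,U_n\in\cB$ and finite sets $F_i\subset\cO(U_i)$, some object has affine opens $Z_i$ with $\varphi^{-1}(Z_i)=U_i$, such that each element of $F_i$ is the pullback of a monomial on $Z_i$.
\end{itemize}

\begin{lemma}\label{lem:criterion}
Let $L$ be an $S$-space with a $T_0$ topology, and let $\pr_\varphi:L\to\Trop_\varphi(X)$ be a cone over $\cD$. Suppose that
\begin{enumerate}
\item for each $x\in X$, the cone $(e_x^\varphi)$ factors through $L$;
\item preimages of open sets under the $\pr_\varphi$ form a basis of $L$, and every germ of a section on $L$ is pulled back along some $\pr_\varphi$.
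\end{enumerate}
Then $L=\lim_{\cD}\Trop_\varphi(X)$.
\end{lemma}

\begin{proof}
Let $h_\varphi:L'\to\Trop_\varphi(X)$ be another cone. Fix $p\in L'$ and put $T=\cO_{L',p}$. Let $z_\varphi\in Z$ be the point under $h_\varphi(p)$, and put $C_\varphi=\varphi^{-1}(\overline{\{z_\varphi\}})$. These closed sets shrink under domination. They are non-empty, because (D2) lets us replace the finite space $Z$ by the open set of generizations of points of $\varphi(X)$. By (D1) and quasi-compactness, there is a point $x$ in all of them. Since $z_\varphi$ is a generization of $\varphi(x)$, we get compatible monoid homomorphisms
\[
\theta_\varphi:\cO_{Z,\varphi(x)}\to T.
\]

Suppose that $\sum\lambda_i\varphi^*m_i=0$ in $\cO_{X,x}$, where the $m_i$ are germs of monomials. This relation holds on a neighbourhood of $x$. By (D1) and (D3), after passing to a dominating object it holds on the preimage of the smallest affine neighbourhood of $\varphi(x)$. It is then one of the relations in \eqref{eq:bend}, so $\sum\nu(\lambda_i)\theta_\varphi(m_i)$ tropically vanishes. Using (D1) and (D3) again, we see that $w(\varphi^*m)=\theta_\varphi(m)$ gives a well-defined semivaluation $w:\cO_{X,x}\to T$.

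By (1), $w$ defines a morphism $q_p$ from the one-point space $(\{p\},T)$ to $L$, such that $\pr_\varphi q_p$ is the restriction of $h_\varphi$. By (2) and the $T_0$ property, $q_p$ is the only such morphism. Again by (2), the resulting map of sets $L'\to L$ is continuous, and the stalk maps carry sections to sections. So the $q_p$ assemble to the unique morphism of cones $L'\to L$.
\end{proof}

\subsection{Toric approximation of an atlas}

W{\l}odarczyk embedded normal varieties in toric prevarieties by using groups of rational functions \cite{Wlodarczyk}. We need ambient spaces that are glued in the pattern of a prescribed atlas, for schemes that may have no function field. We use a lattice of formal monomials instead.

\begin{proposition}\label{prop:toric}
Let $\fa$ be a finite atlas on $X$ and let $F_i\subset\cO(U_i)$ be finite sets. There is a toric prevariety $Z$, covered by affine opens $Z_i$, and a morphism $\alpha:\wh X_\fa\to Z$ such that $\alpha^{-1}(Z_i)=\wh U_i$, each element of $F_i$ is the pullback of a monomial on $Z_i$, and $\alpha\iota_\fa$ is an embedding.
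\end{proposition}

\begin{proof}
Add the empty set to every $\cW_{ij}$, which does not change $\wh X_\fa$. Enlarge $F_i$ so that it contains $0$, $1$ and generators of the $R$-algebra $\cO(U_i)$, and so that each member of each $\cW_{ij}$ is $D(a)$ for some $a\in F_i$. Let $F=\bigsqcup F_i$, and let $G=\Z^F$ with basis $(\delta_a)$.

\emph{Step 1: a stratification.} For $x\in X$, partition $F$ into the sets $F_x^\times$, $F^0_x$ and $F_x^\infty$ of functions that are, respectively, non-zero, zero and undefined at $x$. Since $1\in F_i$, the first set determines the other two. Put
\[
\Omega_x=\bigcap_{a\in F_x^\times}D(a)=\{y:F_y^\times\supset F_x^\times\}.
\]
There are finitely many such sets. Each is affine. Indeed, fix $i$ with $x\in U_i$. Whenever $x\in U_j$, the set $\Omega_x$ lies in some $W\in\cW_{ij}$, and $W\cap D(b)$ is principal in $U_i$ for all $b\in F_j$. So $\Omega_x$ is principal in $U_i$.

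Let $I_x\subset\cO(\Omega_x)$ be the ideal generated by $F_x^0$. A point $y\in\Omega_x$ has $\Omega_y\ne\Omega_x$ exactly when $y\notin V(I_x)$. To see this, it is enough to consider the case where $y\in U_j$ but $x\notin U_j$. Then $y\in D(a)\in\cW_{ij}$ for some $a\in F_i$, and this $a$ lies in $F_x^0$.

For $m\in G$ define
\[
d_x(m)=\sum_{a\in F_x^0}m_a,\qquad
\varepsilon_x(m)=\sum_{a\in F_x^0}\max(0,-m_a)+\sum_{a\in F_x^\infty}|m_a|.
\]
If $\varepsilon_x(m)=0$, the product $\mathbf a^m=\prod a^{m_a}$ is defined on $\Omega_x$ and lies in $I_x^{d_x(m)}$. In that case $\varepsilon_y(m)=0$ for all $y\in\Omega_x$ as well.

\emph{Step 2: the monoids.} We will choose positive integers $n_x$, depending only on $\Omega_x$. For a union $O$ of sets $\Omega_y$, put
\[
P(O)=\{m\in G: d_y(m)\ge n_y\varepsilon_y(m)\text{ for all }y\in O\}.
\]
This is the set of lattice points of a rational polyhedral cone. Along with $n_x$ we construct monoid homomorphisms $\alpha_x:P(\Omega_x)\to M(\cO(\Omega_x))$, compatible with restriction, such that $\alpha_x(m)=\mathbf a^m$ when $\varepsilon_x(m)=0$. We use induction on $\Omega_x$ with respect to inclusion.

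Write $A=\cO(\Omega_x)$, $I=I_x$ and $O=\Omega_x\smallsetminus V(I)$. By Step 1 and induction, $P(O)$ is defined and the $\alpha_y$ glue to $\alpha_O:P(O)\to\cO(O)$. By Gordan's lemma, the intersection of $P(O)$ with each coordinate orthant is finitely generated, and $\varepsilon_x$ is additive on it. So there is a finite set $H\subset P(O)$ such that every $m\in P(O)$ can be written in $P(O)$ as
\[
m=m_0+h_1+\dots+h_l,\qquad\varepsilon_x(m_0)=0,\quad h_j\in H,\quad l\le\varepsilon_x(m).
\]
Every element of the kernel or cokernel of $A\to\cO(O)$ is killed by a power of $I$. We can therefore choose $c\ge0$ such that, for all $h\in H$, we have $d_x(h)\le c$ and $I^c\alpha_O(h)$ lies in the image of $A$. By the Artin--Rees lemma, we can also choose $r\ge1$ such that $I^r\to\cO(O)$ is injective. Set $n_x=2c+r$.

Let $m\in P(\Omega_x)$. If $\varepsilon_x(m)=0$, put $\alpha_x(m)=\mathbf a^m$. Otherwise the decomposition above has
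\[
d_x(m_0)\ge(2c+r)\varepsilon_x(m)-cl\ge cl+r.
\]
So $\alpha_O(m)=\mathbf a^{m_0}\prod\alpha_O(h_j)$ has a unique preimage in $I^r$, and we call it $\alpha_x(m)$. In both cases $\alpha_x(m)$ restricts to $\alpha_O(m)$.

The identity $\alpha_x(m+m')=\alpha_x(m)\alpha_x(m')$ is clear if $\varepsilon_x(m)=\varepsilon_x(m')=0$. Otherwise $d_x(m+m')\ge r$, so both sides lie in $I^r$. They agree on $O$, so they are equal. This completes the induction.

\emph{Step 3: gluing.} For $O\subset U_i$ and $a\in F_i$, we have $\delta_a\in P(O)$ and
\begin{equation}\label{eq:localize}
P(O\cap D(a))=P(O)+\Z\delta_a.
\end{equation}
Indeed, the inequality at $y\in D(a)$ does not involve $m_a$, and the inequality at $y\in O\smallsetminus D(a)$ holds once $m_a$ is large enough. Taking $a=0$ shows that $P(U_i)$ generates the group $G=P(\varnothing)$.

Let $Z_i$ be the affine toric variety of $P(U_i)$. By \eqref{eq:localize}, each $W\in\cW_{ij}$ gives an invariant affine open $Z(W)$ of both $Z_i$ and $Z_j$, with monoid $P(W)$. Within one chart we have $Z(W)\cap Z(W')=Z(W\cap W')$. So the $Z_i$ glue in the pattern of $\fa$ to a toric prevariety $Z$.

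The homomorphisms $\alpha_{U_i}$ send $\delta_a$ to $a$. They therefore define morphisms $\wh U_i\to Z_i$ under which the preimage of $Z(W)$ is $\wh W$, and on $\wh W$ they are given by $\alpha_W$. These glue to $\alpha$, with $\alpha^{-1}(Z_i)=\wh U_i$. Since $F_i$ generates $\cO(U_i)$, the framing $\alpha\iota_\fa$ is an embedding.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
(1) Property (D2) is clear, and Proposition~\ref{prop:toric} gives (D3) with $\cB$ the set of all affine opens. For (D1), take embeddings in $Z'$ and $Z''$. Choose a finite atlas such that each $U_i$ maps into affine opens $Z_i'$ and $Z_i''$, and let $Z$ be as in the proposition. Then $X$ embeds in the open subscheme $\bigcup_iZ_i\times Z_i'\times Z_i''$ of the product, and this dominates both embeddings.

We apply Lemma~\ref{lem:criterion} to $L=\cU(X)$. The $e_x$ give condition (1). By Proposition~\ref{prop:cofinal}(1), each projection $\cU(X)\to V_\fa$ factors through $V_\fb$ for a finite atlas $\fb$. A basic open set in a chart of $V_\fb$, or a section on such a set, involves only finitely many functions. By Proposition~\ref{prop:toric}, it is pulled back from a toric tropicalization. This gives condition (2).

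(2) Products give (D1), and (D2) is clear. For (D3) we use the following case of \cite[Theorem~4.2]{FGP}. Let $Y$ be a toric variety over a field, with finitely many affine opens and finitely many non-zero regular functions on each. Then $Y$ has a closed embedding in a toric variety such that each of these opens is the preimage of an invariant affine open, and each function is the pullback of a character that is regular there. Fix a toric variety $Y$ containing $X$ as a closed subscheme, and let $\cB$ consist of the intersections of $X$ with affine opens of $Y$. Lifting functions to $Y$ gives (D3).

Let $\varphi$ be an embedding in a toric variety with charts $Z_\sigma$, and put $X_\sigma=\varphi^{-1}(Z_\sigma)$. The intersection $X_\sigma\cap X_\tau=X_{\sigma\cap\tau}$ is itself a common principal open. So the charts of $\Val(X)$ given by $X_\sigma$ and $X_\tau$ meet exactly in the chart given by $X_{\sigma\cap\tau}$. The union of these charts therefore maps to $\Trop_\varphi(X)$, and the part lying over $Z_\sigma$ is $\Spec S_{\cO(X_\sigma)}$.

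By \eqref{eq:supp}, this union contains $\Val(X)^\circ=\bigcup_x\Spec S_{\cO_{X,x}}$. Let $\pr_\varphi$ be the restriction of the map to $\Val(X)^\circ$. On $\Spec S_{\cO_{X,x}}$ it equals $e_x^\varphi$, so the $\pr_\varphi$ form a cone satisfying condition (1) of Lemma~\ref{lem:criterion}. The charts given by members of $\cB$ cover $\Val(X)^\circ$, so condition (2) follows from (D3).
\end{proof}

\subsection{The limit is not a scheme}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
If $\dim X=0$, then $X$ is finite and discrete, and both $\cU(X)$ and $\Val(X)^\circ$ equal the scheme $\bigsqcup_x\Spec\T_{\cO_{X,x}}$.

Suppose that $\dim X>0$. By Theorem~\ref{thm:C}(1), the diagram of all embeddings has the same cones as that of embeddings in toric prevarieties. So it suffices to treat a category $\cD$ satisfying (D1)--(D3). Assume that a $\T$-scheme $L$ is a limit over $\cD$ in $\T$-schemes.

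Choose an integral affine curve $C$ that is locally closed in $X$, with generic point $\eta$. For $y\in C$ put $T_y=\T_{\cO_{C,y}}$. As $E$ runs over the finite sets of closed points of $C$, form the ad\`ele-like semiring
\[
T=\varinjlim_E\Bigl(\T_{\cO(C\smallsetminus E)}\times\prod_{y\in E}T_y\Bigr).
\]
It has a projection to every $T_y$, including $T_\eta=\varinjlim\T_{\cO(C\smallsetminus E)}$. For $\varphi\in\cD$ and $E$ large, $C\smallsetminus E$ maps into the smallest affine neighbourhood of $\varphi(\eta)$. This gives a cone $\Spec T\to\Trop_\varphi(X)$, and hence a morphism $u:\Spec T\to L$. Let $u_y:\Spec T_y\to L$ be its restrictions. By the universal property of $L$, the morphism $u_\eta$ is the composite of $\Spec T_\eta\to\Spec T_y$ with $u_y$.

Since $T_\eta$ is local, $u_\eta$ lands in an affine open $\Spec Q\subset L$. The open set $u^{-1}(\Spec Q)$ then contains $D(s)$ for some $s\in T$ that is invertible in $T_\eta$. For some $E$, the first component of $s$ is already invertible in $\T_{\cO(C\smallsetminus E)}$. So $u_y$ lands in $\Spec Q$ for all $y\notin E$. Note that $E$ does not depend on any embedding.

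Now take any $\varphi:X\to Z$ in $\cD$. The preimages of the affine opens of $Z$ cover $\Spec Q$. Hence $1=q_1+\dots+q_n$ in $Q$, where each $D(q_j)$ lies over one affine open of $Z$. By Lemma~\ref{lem:TB}(3), the image of $q_j$ in $T_y$ is a constant in $\T$ for each $y\notin E$. This constant can be read off in $T_\eta$, so it does not depend on $y$. For some $j$ it equals $1$. The closed point of $\Spec T_y$ lies over $\varphi(y)$, so $\varphi(C\smallsetminus E)$ lies in a single affine open of $Z$.

Finally, choose distinct closed points $y,y'$ of $C\smallsetminus E$. Cover $X$ by finitely many members $U_i$ of $\cB$, none of which contains both. By (D3) and (D2), there is an object with $Z=\bigcup Z_i$ and $\varphi^{-1}(Z_i)=U_i$. Every affine open of $Z$ lies in some $Z_i$, so none contains both $\varphi(y)$ and $\varphi(y')$. This is a contradiction.
\end{proof}

\begin{thebibliography}{GKMV26}

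\bibitem[Ber90]{Berkovich} V.~Berkovich, \emph{Spectral theory and analytic geometry over non-Archimedean fields}, Math. Surveys Monogr. 33, Amer. Math. Soc., 1990.

\bibitem[CC11]{CC} A.~Connes and C.~Consani, \emph{The hyperring of ad\`ele classes}, J. Number Theory \textbf{131} (2011), 159--194.

\bibitem[Fau02]{Faure} C.-A.~Faure, \emph{An elementary proof of the fundamental theorem of projective geometry}, Geom. Dedicata \textbf{90} (2002), 145--151.

\bibitem[FGP14]{FGP} T.~Foster, P.~Gross and S.~Payne, \emph{Limits of tropicalizations}, Israel J. Math. \textbf{201} (2014), 835--846.

\bibitem[GG16]{GG1} J.~Giansiracusa and N.~Giansiracusa, \emph{Equations of tropical varieties}, Duke Math. J. \textbf{165} (2016), 3379--3433.

\bibitem[GG22]{GG2} J.~Giansiracusa and N.~Giansiracusa, \emph{The universal tropicalization and the Berkovich analytification}, arXiv:1410.4348, version of 9 August 2022.

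\bibitem[GKMV26]{GKMV} J.~Giansiracusa, K.~Kuehn, S.~Mereta and E.~Vital, \emph{Three lectures on tropical algebra}, arXiv:2602.08664.

\bibitem[GKMX26]{GKMX} R.~Gualdi, A.~Kuhrs, M.~Mayo Garcia and X.~Xarles, \emph{Scheme theory for commutative semirings}, arXiv:2601.14136.

\bibitem[KMS26]{KMS} A.~Kuhrs, A.~Mart\'inez M\'endez and P.~Souza, \emph{On bands and limit theorems in tropical geometry}, arXiv:2605.07991.

\bibitem[KSU21]{KSU} A.~K\"uronya, P.~Souza and M.~Ulirsch, \emph{Tropicalization of toric prevarieties}, arXiv:2107.03139.

\bibitem[Lor23]{Lorscheid} O.~Lorscheid, \emph{A unifying approach to tropicalization}, Trans. Amer. Math. Soc. \textbf{376} (2023); arXiv:1508.07949.

\bibitem[Mac20]{Macpherson} A.~W.~Macpherson, \emph{Skeleta in non-Archimedean and tropical geometry}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{29} (2020).

\bibitem[Pay09]{Payne} S.~Payne, \emph{Analytification is the limit of all tropicalizations}, Math. Res. Lett. \textbf{16} (2009), 543--556.

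\bibitem[W{\l}o93]{Wlodarczyk} J.~W{\l}odarczyk, \emph{Embeddings in toric varieties and prevarieties}, J. Algebraic Geom. \textbf{2} (1993), 705--726.

\end{thebibliography}

\end{document}
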